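\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\Lq}{\overline\Lambda_q}
\newcommand{\La}{\overline\Lambda_a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Low disorder at the origin and near the boundary]{Quenched and averaged large deviations for random walks in random environments: low disorder at the origin and near the boundary}
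\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random walk in a uniformly elliptic i.i.d.\ environment on $\Z^d$, $d\ge4$, Bazaes, Mukherjee, Ram\'irez and Saglietti proved that the quenched and averaged rate functions agree at low disorder on compact sets which avoid both the origin and the boundary of the $\ell^1$-unit ball. We prove that they agree at low disorder on every compact subset of the closed ball which avoids the boundary faces of dimension at most two. In particular they agree on a fixed neighborhood of the origin. No symmetry, ballisticity or nestling assumption is made. Near the origin the proof rests on a multiscale analysis of weakly perturbed, weakly killed random walks, followed by a second moment estimate on the scale where drift or killing first becomes visible.
\end{abstract}
\maketitle

\section{Introduction and background}

The velocity of a random walk in a uniformly elliptic i.i.d.\ environment (RWRE) obeys two large deviation principles, one in a frozen environment and one after averaging over it (Varadhan \cite{V03}). Where the two rate functions coincide, the walk produces an unusual velocity as cheaply on its own as with the help of an unusual environment. Bazaes, Mukherjee, Ram\'irez and Saglietti \cite{BMRSa} showed that, for $d\ge4$ and low enough disorder, this happens on any given compact subset of the open $\ell^1$-unit ball with the origin removed. They noted that neighborhoods of the origin appear to be beyond both their method and that of Yilmaz \cite{Y11}. In this article we remove the restriction at the origin, and we also let the compact set run up to the boundary; see Theorem \ref{th:main}.

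The origin is special because it comes with no fixed length scale. A nonzero velocity can be imitated by a homogeneous ballistic walk, which regenerates after a distance of order one, and low disorder is a small perturbation on that scale. At velocities close to zero the relevant distance may be arbitrarily large while the disorder stays fixed. One must then show that the disorder weakens under a change of scale, without a symmetry that would cancel the drift.

The model is as follows. Let $\V=\{\pm e_1,\dots,\pm e_d\}$. An environment $\omega$ assigns a probability vector $(\omega(x,e))_{e\in\V}$ to each $x\in\Z^d$. Under the \emph{quenched law} $P_{x,\omega}$, the Markov chain $(X_N)$ starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. If $\omega$ has law $\P$, with expectation $\E$, the \emph{averaged law} is $\E P_{x,\omega}$.

\section{Main result}

We keep the hypotheses of \cite{BMRSa}.

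\smallskip\noindent{\bf Assumption A.} The vectors $\omega(x,\cdot)$, $x\in\Z^d$, are i.i.d., and for some $\kappa>0$ all their entries are almost surely at least $\kappa$.

\smallskip
With $\alpha(e)=\E\,\omega(0,e)$, the \emph{disorder} of $\P$ is
\[
\dis(\P)=\max_{e\in\V}\big\|\omega(0,e)/\alpha(e)-1\big\|_{L^\infty(\P)}.
\]
By \cite{V03}, $X_N/N$ satisfies quenched and averaged large deviation principles with deterministic convex rate functions $I_q\ge I_a$. Both are finite and continuous on $\D=\{|x|_1\le1\}$ and infinite elsewhere. By Varadhan's lemma their convex conjugates are
\[
\Lambda_q(\theta)=\lim_N\tfrac1N\log E_{0,\omega}\e^{\ip\theta{X_N}},\qquad
\Lambda_a(\theta)=\lim_N\tfrac1N\log \E E_{0,\omega}\e^{\ip\theta{X_N}}.
\]
We will use Varadhan's formula at the origin \cite{V03}, also recalled in \cite[Section 2]{DRSZ}:
\begin{equation}\label{eq:origin}
I_q(0)=I_a(0)=-\min_\theta \mathfrak m(\theta),\qquad
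\mathfrak m(\theta)=\operatorname*{ess\,sup}\,\log\sum_e\omega(0,e)\e^{\ip\theta e}.
\end{equation}
Let $\mathbb S$ be the set of points of $\partial\D$ with at most three nonzero coordinates.

\begin{theorem}\label{th:main}
Let $d\ge4$ and $\kappa>0$, and let $\mathcal K\subset\D\setminus\mathbb S$ be compact. There is $\varepsilon=\varepsilon(d,\kappa,\mathcal K)>0$ such that $I_q=I_a$ on $\mathcal K$ for every $\P$ which satisfies Assumption A with constant $\kappa$ and has $\dis(\P)<\varepsilon$.
\end{theorem}

\begin{remark}[The region of equality]
Every compact subset of $\inte\D$ is allowed. For instance, a single threshold $\varepsilon(d,\kappa)$ gives equality on all of $\{|x|_1\le1/2\}$. Some exceptional set is necessary, since $I_a<I_q$ at some vertex of $\D$ for every nondegenerate $\P$ \cite[Proposition 4]{Y11}. On the rest of $\mathbb S$ the walk reduces to a directed polymer with one or two transverse dimensions. There one expects equality to fail in general (compare \cite{CV06,La10,YZ10}), but we do not prove this.
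\end{remark}

\begin{remark}[Previous results]\label{rem:prev}
The conclusion of Theorem \ref{th:main} is proved in \cite[Theorem 2.1]{BMRSa} for compact $\mathcal K\subset\inte\D\setminus\{0\}$, and we use that theorem. It is proved in \cite{BMRSb} for compact $\mathcal K\subset\partial\D$ on which no coordinate vanishes. Chen \cite{Ch24} carries such results over to a class of mixing environments. Under Sznitman's condition (T), Yilmaz \cite{Y11} obtains equality near the limiting velocity and, for nestling walks, on a cone with apex at the origin. The value at the origin itself is studied in \cite{V03,DRSZ}. The new cases of Theorem \ref{th:main} are full neighborhoods of the origin, and full neighborhoods in $\D$ of the points of $\partial\D\setminus\mathbb S$, including points on faces of lower dimension. The first case takes most of the work.
\end{remark}

\begin{remark}[Literature on the methods]
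Multiscale analyses of weakly perturbed walks and diffusions were developed, under symmetry assumptions, in \cite{BK91,SZ06,BZ07,BB15}. Section \ref{sec:scale} belongs to this line. In place of perturbation expansions it uses two ideas from homogenization: compactness, as in \cite{AL87}, and the combination of a variance inequality with regularity estimates, as in \cite{GO11}. The passage from a Harnack inequality to hitting estimates follows \cite{Bar05}. The resampling in Section \ref{sec:hit} is in the spirit of Kalikow \cite{Ka81}. The second moment method comes from directed polymers \cite{Bol89}. It was extended to undirected walks in a weak potential, at fixed drift or killing rate, in \cite{F08,Zy09,IV12}. Lemma \ref{lem:L2} is a version of the renewal expansion in \cite{Si95,IV12}.
\end{remark}

\subsection{Outline of the proof}
We argue along a sequence of counterexamples with vanishing disorder. Near the origin, \eqref{eq:origin} lets us tilt the RWRE into a killed walk which is close to a symmetric homogeneous one.

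\smallskip\noindent{\bf Step 1.} Harnack and transience estimates below scale $R$ imply, through the Efron--Stein inequality, that exit laws at scale $R$ are concentrated. Concentration in turn gives those estimates at larger scales. The induction runs up to a length $L$ on which the walk resembles a Brownian motion with nonzero drift or killing. We need no upper bound on $L$, and no control of the time spent in traps.

\smallskip\noindent{\bf Step 2.} Beyond scale $L$, hitting probabilities decay at nearly the Brownian exponential rate, in any prescribed $L^q(\P)$.

\smallskip\noindent{\bf Step 3.} These bounds give a renewal expansion for the weight of paths crossing many slabs. For $d\ge4$ its second moment is comparable to the square of its mean. Near $\partial\D$ backward steps are rare, and the same estimate applies directly on the lattice scale.

\subsection{Organization of the article}
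Section \ref{sec:aux} introduces an auxiliary model and reduces its analysis to three propositions. Section \ref{sec:deduce} deduces Theorem \ref{th:main}. The three steps above are carried out in Sections \ref{sec:scale}, \ref{sec:hit} and \ref{sec:L2}. Throughout, $d\ge4$, $B(x,r)$ is an open Euclidean ball, $\|\cdot\|_q$ is the norm of $L^q(\P)$, and the constants $c,C$ may change from line to line.

\section{An auxiliary model and its growth rates}\label{sec:aux}

A \emph{weight field} is a field $w(x,e)=\omega(x,e)\e^{\ip{\theta_0}e-\lambda}$, where $\omega$ satisfies Assumption A, $\theta_0\in\R^d$ and $\lambda\in\R$. The \emph{$\theta$-weight} of a path from $x$ to $y$ is $\e^{\ip\theta{y-x}}$ times the product of the weights of its steps. Let $G^\theta(x,y)$ be the total $\theta$-weight of all such paths. The quenched and averaged growth rates are the convex functions
\[
\Lq(\theta)=\Lambda_q(\theta_0+\theta)-\lambda\ \le\ \La(\theta)=\Lambda_a(\theta_0+\theta)-\lambda .
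\]
Two facts follow from the definitions.
\begin{enumerate}
\item[(F1)] If $\sum_y\E G^\theta(0,y)<\infty$, then $\La(\theta)\le0$.
\item[(F2)] If $\Lq(\theta)<0$, then the total $\theta$-weight of the paths from a given site with at least $N$ steps tends to $0$ almost surely as $N\to\infty$.
\end{enumerate}

\begin{theorem}\label{th:aux}
Let $p$ be a probability vector on $\V$, and let $w_n$ be weight fields with $\max_e\|w_n(0,e)-p(e)\|_\infty\to0$. Let $\theta_n\in\R^d$, and assume one of the following.
\begin{enumerate}
\item[(S)] $p(e)=p(-e)>0$ for all $e$, and $\|\sum_ew_n(0,e)\|_\infty<1$ for each $n$.
\item[(D)] $p(-e_i)=0$ for all $i$, at least four of the $p(e_i)$ are positive, and $\theta_n=0$.
\end{enumerate}
Then the growth rates of $w_n$ cannot satisfy $\Lq(\theta_n)<0<\La(\theta_n)$ for all $n$.
\end{theorem}

Case (D) is proved in Section \ref{sec:D}. In the rest of this section we assume (S). We usually omit the index $n$. Constants written $C_n$ may depend on $n$, and all others do not.

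\subsection{The marked walk}
Stretch the axes so that the steps have length at most one and the covariance of $p$ is a multiple of the identity. Call the resulting lattice $\Gamma$. Whenever we change coordinates, tilts are transformed so that $\ip\theta x$ is preserved.

From now on $P_x$ is the quenched law of the walk with transition probabilities $w(y,e)/\sum_{e'}w(y,e')$. \emph{Harmonic} refers to this walk. At each time, independently given the path, it receives a \emph{mark} with probability $1-\sum_ew(y,e)$, where $y$ is its position. The weight of a path is then the probability of following it without a mark. Let $T_r$ be the first time at which the walk is at distance at least $r$ from its starting point.

\begin{prop}\label{prop:scale}
Along a subsequence there are $L_n\to\infty$, $s_n\to0$, $v\in\R^d$ and $k\ge0$, with $(v,k)\ne(0,0)$, such that the following hold on the lattice $L_n^{-1}\Gamma$.
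\begin{enumerate}
\item[(i)] There are events $\Omega_n$ with $\P(\Omega_n)\to1$ such that, for any environments in $\Omega_n$ and any convergent starting points, the path and the time of its first mark from $T_{s_n}$ on converge jointly in law to $(\mathcal X,\zeta)$, after an increasing reparametrization of time. Here $\mathcal X$ is a standard Brownian motion with drift $v$, and $\zeta$ is an independent exponential time of rate $k$, infinite if $k=0$.
\item[(ii)] There is $\beta>0$, and for each $M$ a constant $C$, such that with probability tending to one the following holds. If $|x|\le M$, $s_n\le r\le r'\le M$, and $u\ge0$ is harmonic in $B(x,r')$, then
\begin{equation}\label{eq:reg}
\max_{B(x,r'/2)}u\le C\min_{B(x,r'/2)}u,\qquad \osc_{B(x,r)}u\le C(r/r')^\beta\sup u .
\end{equation}
\end{enumerate}
\end{prop}

Pass to this subsequence and this lattice. The set
\[
\cE=\{\theta:\tfrac12|\theta|^2+\ip v\theta\le k\}
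\]
is a ball of positive radius centered at $-v$. For $x,y\in\R^d$ let $h(x,y)$ be the maximum, over starting sites in $B(x,d)$, of the probability of reaching $B(y,d)$ without a mark.

\begin{prop}\label{prop:hit}
For every compact $\Theta\subset\inte\cE$ and $q\ge1$ there is $C$ such that, for all large $n$,
\[
\|h(x,y)\|_q\le C\e^{-\ip\theta{y-x}}\qquad(x,y\in\R^d,\ \theta\in\Theta).
\]
\end{prop}

By (S) the numbers $G^0(y,y)$ are bounded for each $n$, so
\begin{equation}\label{eq:Gh}
G^0(x,y)\le C_nh(x,y).
\end{equation}
Applying Proposition \ref{prop:hit} to a slightly larger compact set and using (F1), we get
\begin{equation}\label{eq:inside}
\La\le0\ \text{ on any given compact subset of $\inte\cE$, for all large $n$.}
\end{equation}

\begin{prop}\label{prop:cross}
Let $\theta_n\to\theta\in\partial\cE$, let $e\in\V$ satisfy $\ip{\theta+v}e>0$, and let $t>0$. For all large $n$:
\begin{enumerate}
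\item[(i)] $\Lq(\theta_n+te)\ge0$;
\item[(ii)] if $\Lq(\theta_n)<0$, then $\La(\theta_n)\le0$.
\end{enumerate}
\end{prop}

\subsection{The main argument}
\begin{proof}[Proof of Theorem \ref{th:aux} in case (S), assuming Propositions \ref{prop:scale}--\ref{prop:cross}]
Suppose that $\Lq(\theta_n)<0<\La(\theta_n)$ for all $n$. By \eqref{eq:inside} and Proposition \ref{prop:cross}(ii), the rescaled tilts $\theta_n$ have no limit point in $\cE$.

Let $\cE'$ be the ball concentric with $\cE$ and of half its radius. By \eqref{eq:inside} and convexity, $\Lq<0$ on $\operatorname{conv}(\cE'\cup\{\theta_n\})\setminus\cE'$ for large $n$. Along a subsequence on which the direction of $\theta_n+v$ converges, these sets eventually contain a fixed ball centered at a point $\theta\in\partial\cE$. This contradicts Proposition \ref{prop:cross}(i) for the constant sequence $\theta$ and small $t$.
\end{proof}

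\section{Proof of Theorem \ref{th:main}: from growth rates to rate functions}\label{sec:deduce}

If the theorem fails, there are laws $\P_n$ with ellipticity constant $\kappa$ and $\dis(\P_n)\to0$, and points $x_n\to x\in\mathcal K$, with $I_a(x_n)<I_q(x_n)$. By continuity we may move each $x_n$ slightly into $\inte\D$. By the theorem of \cite{BMRSa} quoted in Remark \ref{rem:prev}, either $x=0$ or $x\in\partial\D\setminus\mathbb S$.

Let $\theta_n$ be a subgradient of $I_q$ at $x_n$. Then
\[
\Lambda_q(\theta_n)=\ip{\theta_n}{x_n}-I_q(x_n)<\ip{\theta_n}{x_n}-I_a(x_n)\le\Lambda_a(\theta_n).
\]
Choose $\lambda_n$ strictly between $\Lambda_q(\theta_n)$ and $\Lambda_a(\theta_n)$. Put $\ell_n(\theta)=\log\sum_e\alpha_n(e)\e^{\ip\theta e}$. Each of $\Lambda_q$, $\Lambda_a$ and $\mathfrak m$ differs from $\ell_n$ by $o(1)$, uniformly on $\R^d$.

Along a subsequence $\alpha_n$ converges, and $p_n(e)=\alpha_n(e)\e^{\ip{\theta_n}e-\ell_n(\theta_n)}$ converges to a probability vector $p$. Passing to the limit in $\Lambda_q(\theta_n+\xi)-\Lambda_q(\theta_n)\ge\ip\xi{x_n}$ gives $\log\sum_ep(e)\e^{\ip\xi e}\ge\ip\xi x$ for all $\xi$. Hence $\sum_ep(e)e=x$.

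Suppose $x\in\partial\D\setminus\mathbb S$. After reflections its coordinates are nonnegative, and then $p(e_i)=\ip x{e_i}$ and $p(-e_i)=0$. The fields $w_n=\omega\,\e^{\ip{\theta_n}e-\lambda_n}$ converge uniformly to $p$ and have $\Lq(0)<0<\La(0)$. This contradicts case (D) of Theorem \ref{th:aux}.

Suppose $x=0$. Then $p$ is symmetric. Since $p_n(e)p_n(-e)\le\e^{-2\ell_n(\theta_n)}$, the sequence $\ell_n(\theta_n)$ is bounded above, so $\theta_n$ is bounded. Thus $p$ is positive, and $\theta_n$ converges to the unique minimizer of $\lim\ell_n$. Minimizers $\theta_n^*$ of $\mathfrak m$ converge to the same point. By \eqref{eq:origin},
\[
\lambda_n>\Lambda_q(\theta_n)\ge-I_q(0)=\mathfrak m(\theta_n^*).
\]
So the fields $w_n=\omega\,\e^{\ip{\theta_n^*}e-\lambda_n}$ converge uniformly to $p$ and satisfy (S). They have $\Lq(\theta_n-\theta_n^*)<0<\La(\theta_n-\theta_n^*)$, which again contradicts Theorem \ref{th:aux}.\qed

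\section{The scaling limit: proof of Proposition \ref{prop:scale}}\label{sec:scale}

In this section we work on the unscaled lattice $\Gamma$. Centers of balls are sites, and \emph{dyadic} means a power of two. Constants do not depend on the law of $w$.

\subsection{Good annuli}
Put $S(x,r)=\{y:r\le|y-x|<r+1\}$ and $A(x,r)=\{y:r/2+1\le|y-x|<2r\}$. The walk leaves $A(x,r)$ \emph{inwards}, through $S(x,r/2)$, or \emph{outwards}, through $S(x,2r)$.

Fix $H\ge3$ strictly larger than the Harnack constant, on the unit sphere, of classical positive harmonic functions in $\{1/2<|y|<2\}$. Define
\[
2^{-\beta}=\frac{H-1}{H+1},\qquad\gamma=\frac d2-\frac\beta{20},\qquad\delta=\frac\beta{80},\qquad\sigma=\frac\delta4 .
\]
Then $0<\beta\le1$, and $\gamma<d-2$ because $d\ge4$. Call $(x,r)$ \emph{good} if both of the following hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(G1)] Every $u\ge0$ harmonic in $A(x,r)$ satisfies $\max_{S(x,r)}u\le H\min_{S(x,r)}u$.
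\item[(G2)] From every site of $S(x,r)$, the probability of leaving $A(x,r)$ inwards is at most $2^{-\gamma}$ times that of leaving outwards.
\end{enumerate}
This depends only on the weights in $A(x,r)$. Our induction hypothesis is
\[
(\mathrm I_R)\qquad \P\big((0,r)\text{ is bad}\big)\le1/r\quad\text{for all dyadic }r\in[R^{1/4},R).
\]
Let $\mathcal G_N(R)$ be the event that, for each $x\in B(0,R^2)$, at most $N$ of the pairs $(x,r)$ with dyadic $r\in[R^{1/4},R)$ are bad. Concentric annuli whose radii differ by a factor of at least four are disjoint. So $(\mathrm I_R)$ gives $\P(\mathcal G_N(R)^c)\le CR^{2d}((1+\log_2R)R^{-1/4})^{N/2}$ for even $N$. For every $K$ there is therefore $N=N(K)$ such that
\begin{equation}\label{eq:GN}
(\mathrm I_R)\ \Longrightarrow\ \P(\mathcal G_N(R)^c)\le C_KR^{-K}.
\end{equation}
It is essential that the exponents in the next lemma do not depend on $N$.

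\begin{lemma}\label{lem:det}
Fix $N$ and $M$. There is $C=C(N,M)$ such that, for large $R$, the following holds on $\mathcal G_N(R)$ whenever $|x|\le R^{3/2}$ and $R^{1/3}\le r\le r'\le MR$. The bounds \eqref{eq:reg} hold for every $u\ge0$ harmonic in $B(x,r')$, and
\begin{equation}\label{eq:trans}
P_y\big(\text{hit $B(x,r)$ before leaving }B(x,MR)\big)\le C\,(r/|y-x|)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Treat the boundedly many relevant scales above $R$ as bad, increasing $N$ accordingly. At a good scale $\varrho\le r'/4$, apply (G1) to $u-\inf u$ and $\sup u-u$, with extrema taken over $B(x,2\varrho+1)$. With the maximum principle this gives
\[
\osc_{B(x,\varrho+1)}u\le2^{-\beta}\osc_{B(x,2\varrho+1)}u,
\]
and the oscillation bound follows by iteration. Each $y\in B(x,r'/2+2)$ has a good scale $\varrho\in[2^{-N-4}r',r'/8]$, and $u$ varies by a factor at most $H$ on $B(y,\varrho)$. Chaining these balls gives the Harnack bound. The same argument works for radii a constant factor below $R^{1/3}$.

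Next let $g$ be the probability of hitting a site $z$ before leaving $B(z,3\varrho)$. It is positive and harmonic off $z$, so its values on $\{\varrho/2\le|\cdot-z|\le2\varrho\}$ are comparable. By the strong Markov property, from $B(z,2\varrho)$ the walk therefore hits $B(z,\varrho)$ before leaving $B(z,3\varrho)$ with probability at least $c$. Chain such balls along a ray, with $\varrho=2^j/100$. This shows that from $S(x,2^j)$ the walk leaves $A(x,2^j)$ outwards with probability at least $c$, even at a bad scale.

Let $o_j$ be the maximum over $S(x,2^j)$ of the ratio of inward to outward probability. Then $o_j\le C$ always, and $o_j\le2^{-\gamma}$ with at most $N$ exceptions. Take $j_0,j_1$ minimal with $2^{j_0}\ge r$ and $2^{j_1}\ge 2MR$, and put
\[
\phi(j)=\sum_{i=j}^{j_1-1}\ \prod_{l=j_0+1}^io_l .
\]
Evaluated along the successive distinct spheres $S(x,2^j)$ visited by the walk, $\phi$ is a supermartingale until $j$ reaches $j_0$ or $j_1$. Since $\phi(j_0)\ge1$ and $\phi(j)\le C2^{-\gamma(j-j_0)}$, we obtain \eqref{eq:trans}.
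\end{proof}

\subsection{Concentration}
For large dyadic $R$ put $s=R^{3/4}$. For a radius $t=t_R\in[R,2R]$ define
\begin{align*}
a_R(x)&=t^{-2}E_x(X_{T_t}-x)^{\otimes2},& k_R(x)&=P_x(\text{a mark in }[T_s,T_t)),\\
b_R(x)&=t^{-1}E_x(X_{T_t}-x),& k^+_R(x)&=P_x(\text{a mark in }[T_s,T_{t+2s})).
\end{align*}
Bars denote $\P$-expectations. By the pigeonhole principle we can, and do, choose $t_R$ so that
\begin{equation}\label{eq:pigeon}
\bar k_R^+-\bar k_R\le4R^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:conc}
Assume $(\mathrm I_R)$. For every $K$, outside an event of probability $C_KR^{-K}$, these four quantities are within $R^{-\delta}$ of their means at every $x\in B(0,R^2)$.
\end{lemma}

\begin{proof}
Let $t'\in[R,3R]$. Let $F$ be either $E_0f(X_{T_{t'}})$, with $0\le f\le1$ deterministic, or $P_0(\text{no mark in }[T_s,T_{t'}))$. In the second case the marks in $[T_s,T_{t'})$ are said to \emph{count}; in the first case none do. By Markov's inequality and a union bound it suffices to show that
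\begin{equation}\label{eq:mom}
\|F-\E F\|_{2m}\le C_mR^{-2\delta}\qquad\text{for all }m\ge1.
\end{equation}

Put $r=R^{1/2}$ and $r'=R^{11/20}$. Cover $B(0,3R)$ by disjoint cubes $Q$ of side $cr$, each contained in a ball $B(z,r)$ with $z=z_Q\in Q$. Let $w^Q$ be $w$ with the weights in $Q$ resampled, and let $F^Q$ be the corresponding value of $F$. We claim that, if $w$ and all the $w^Q$ belong to $\mathcal G_N(R)$, then
\begin{equation}\label{eq:ES}
\sum_Q(F^Q-F)_+^2\le C(N)R^{-\beta/20}=:\upsilon^2 .
\end{equation}

\emph{Cubes near the spheres.} Always $|F^Q-F|\le P_0(\text{hit $Q$ before }T_{t'})$. Let $\varrho\in\{s,t'\}$. By \eqref{eq:trans}, the cubes for which $B(z,r'+1)$ meets $S(0,\varrho)$ contribute at most
\[
C\,\varrho^{d-1}r'r^{-d}(r/\varrho)^{2\gamma}\le CR^{-1/5+\beta/20}
\]
to the sum in \eqref{eq:ES}.

\emph{The other cubes.} Let $u,u'$ be harmonic in $B(z,r')$ for $w$ and $w^Q$ respectively, with the same boundary values in $[0,1]$. Let $\Delta=\max_{B(z,r)}|u-u'|$. The difference $u-u'$ is harmonic outside $B(z,r)$. So by \eqref{eq:trans} it is at most $\Delta/2$ in absolute value at distance $C_1r$ from $z$, for a large constant $C_1$. The oscillation bound for $u$ and $u'$ now gives $\Delta\le\Delta/2+C(r/r')^\beta$. Thus, from $B(z,r)$, the exit laws from $B(z,r')$ in the two environments differ by at most $C(r/r')^\beta$ in total variation.

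Consider the successive excursions which begin on entering $B(z,r)$ and end on leaving $B(z,r')$. Between them the two environments act identically, and neither $T_s$ nor $T_{t'}$ occurs during one. Interpolate from $F^Q$ to $F$ by using $w$ in the first $j$ excursions and $w^Q$ afterwards. Passing from $j-1$ to $j$ matters only if the $j$th excursion begins before $T_{t'}$ and before any counted mark. In that case the conditional value decreases by at most $C(r/r')^\beta$ plus the probability, under $w$, of a counted mark during this excursion. By \eqref{eq:trans}, the expected number of excursions before $T_{t'}$ is at most $C(1\wedge r/|z|)^\gamma$. Summing over $j$,
\[
F^Q-F\le C(r/r')^\beta(1\wedge r/|z|)^\gamma+m_Q,
\]
where $m_Q$ is the probability under $w$ that the first counted mark occurs in $B(z,r')$.

The squares of the first terms sum to at most $C(r/r')^{2\beta}(R/r)^{d-2\gamma}=CR^{-\beta/20}$. Also $\sum_Qm_Q\le C(r'/r)^d$. Finally $m_Q\le C(r'/s)^\gamma$, by \eqref{eq:trans} applied from $0$ if $|z|\ge s/2$ and from $X_{T_s}$ otherwise. Hence $\sum_Qm_Q^2\le CR^{d/20-\gamma/5}\le CR^{-\beta/20}$. This proves \eqref{eq:ES}.

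\emph{Moments.} The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\operatorname{Var}Y\le\sum_Q\E(Y^Q-Y)_+^2$. Apply it to $Y=\operatorname{sgn}(Z)|Z|^m$, where $Z=F-\E F$. This is an increasing function of $F$, and \eqref{eq:ES} bounds each $(F^Q-F)_+$ by $\upsilon$. Hence
\[
\E|Z|^{2m}\le(\E Y)^2+m^2\upsilon^2\,\E(|Z|+\upsilon)^{2m-2}+CR^d\,\P(\mathcal G_N(R)^c).
\]
By \eqref{eq:GN} the last term is $O(R^{-4m\delta})$ for a suitable $N=N(m)$. We have $\E Y=0$ if $m=1$, and $|\E Y|\le\|Z\|_{2m-2}^m$ if $m\ge2$. Since $\upsilon=CR^{-2\delta}$, \eqref{eq:mom} follows by induction on $m$.
\end{proof}

\subsection{Passing to larger scales}
The \emph{$\rho$-skeleton} $(Y_j)$ is the Markov chain in which $Y_0=X_0$ and $Y_{j+1}$ is the next exit point of the walk from $B(Y_j,t_\rho)$. We use the standard fact that rescaled Markov chains converge in law to a L\'evy process when their generators converge to its generator, locally uniformly on smooth test functions, and their jumps are uniformly bounded \cite[Chapter 4]{EK86}. Let $\mathrm{Id}$ denote the identity matrix.

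\begin{lemma}\label{lem:step}
There is $\eta\in(0,1)$ with the following property. Let $\rho\le\eta r$ both be dyadic, and assume $(\mathrm I_r)$. Suppose that, with probability at least $1-1/(2r)$,
\begin{equation}\label{eq:char}
|a_\rho-\mathrm{Id}/d|\le\eta\quad\text{and}\quad|b_\rho|\le\eta\rho/r\quad\text{on }B(0,3r).
\end{equation}
Then $\P((0,r)\text{ is bad})\le1/r$.
\end{lemma}

\begin{proof}
Fix $N=N(2)$ in \eqref{eq:GN}. It suffices to show that, for small $\eta$, the event $\mathcal G_N(r)$ and \eqref{eq:char} together imply that $(0,r)$ is good. Otherwise take counterexamples with $\eta\to0$, so that $r\to\infty$. By Taylor's formula the $\rho$-skeleton, divided by $r$, converges to Brownian motion up to its exit from $B(0,3)$. The walk stays within $o(r)$ of its skeleton. The ratio in (G2) therefore tends to the Brownian value $2^{2-d}<2^{-\gamma}$.

For (G1), normalize $u$ by $\max_{S(0,r)}u=1$. By Lemma \ref{lem:det} the rescaled functions are locally bounded and asymptotically equicontinuous in $\{1/2<|y|<2\}$. Any subsequential limit has the mean value property, because exit laws from balls converge to the uniform law. So it is a classical harmonic function, and (G1) eventually holds by the choice of $H$.
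\end{proof}

Put $\mathsf d(R)=|\bar b_R|+\bar k_R^{1/2}$, and let $\rho(R)$ be the largest dyadic number not exceeding $R^{1-\sigma/4}$.

\begin{lemma}\label{lem:flow}
Let $R$ be large and dyadic, and let $\rho=\rho(R)$. If $(\mathrm I_\rho)$ holds and $\mathsf d(\rho)\le\rho^{-\sigma}$, then
\[
|\bar a_R-\bar a_\rho|+|\bar b_R|+\bar k_R\le CR^{-\sigma/4}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conc} and \eqref{eq:pigeon}, outside an event of probability $C/R$, each of $|a_\rho-\bar a_\rho|$, $|b_\rho|$ and $k_\rho^+$ is at most $\iota=C\rho^{-\sigma}$ on $B(0,3R)$. Fix such an environment. Run the $\rho$-skeleton from $0$, and let $j_*$ be the number of its steps begun before $T_{t_R}$. Then $|Y_{j_*}-X_{T_{t_R}}|\le C\rho$.

Since $\operatorname{tr}a_\rho\ge1$ and $\iota R/\rho$ is small, each of these steps increases $|Y_j|^2$ by at least $\rho^2/2$ in conditional mean. Hence $E_0j_*\le CR^2/\rho^2$. Optional stopping for $Y_j$ and $Y_j^{\otimes2}$ gives
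\[
|b_R(0)|+|a_R(0)-c_*\bar a_\rho|\le C(\iota R/\rho+\rho/R),\qquad c_*=t_\rho^2\,t_R^{-2}E_0j_* .
\]
Both $a_R(0)$ and $\bar a_\rho$ have trace $1+O(1/\rho)$, so $c_*$ may be replaced by $1$.

Attach to each skeleton step the time window used to define $k_\rho^+$, started at that step. Consecutive windows overlap, so together they cover $[T_{R^{3/4}},T_{t_R})$. Thus $k_R(0)\le\iota E_0j_*$. Both $\iota R^2/\rho^2$ and $\rho/R$ are $O(R^{-\sigma/4})$, and we conclude by taking expectations.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}
\emph{Initial scales.} If $w\equiv p$, then (G1) and (G2) hold with strictly better constants for all large $r$. This follows as in Lemma \ref{lem:step}, using Donsker's theorem and the Harnack inequality for symmetric homogeneous walks \cite[Section 6.3]{LL10}. In that case also $\mathsf d(R)=0$, and $a_R\to\mathrm{Id}/d$ whatever the choice of $t_R$.

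At a fixed scale, (G1) need only be checked for the finitely many exit probabilities, and these are continuous in $w$. So fix a large dyadic $R_0$. For large $n$ and every dyadic $r\in[R_0,R_0^{10}]$, the pair $(0,r)$ is almost surely good and $|\bar a_r-\mathrm{Id}/d|\le\eta/4$.

Let $R_*$ be the first dyadic $R\ge R_0^4$ with $\mathsf d(R)>R^{-\sigma}$. It is finite, because (S) implies $\bar k_R\to1$ as $R\to\infty$. It tends to infinity with $n$. Set
\[
L=t_{R_*}/\mathsf d(R_*)\le2R_*^{1+\sigma}.
\]

\emph{Induction.} We show for dyadic $r\ge R_0$ that
\[
\P((0,r)\text{ is bad})\le1/r\ \text{ if }r\le R_*\vee\tfrac{\eta L}4,\qquad
|\bar a_r-\mathrm{Id}/d|\le\eta/2\ \text{ if }r\le R_* .
\]
Let $r>R_0^{10}$ and assume this below $r$. Put $\rho=\rho(r)\wedge R_*$. Then $(\mathrm I_r)$ and $(\mathrm I_\rho)$ hold, $\rho\le\eta r$, and $3r\le\rho^2$. On the event of Lemma \ref{lem:conc} at scale $\rho$, the first bound in \eqref{eq:char} holds. So does the second. Indeed, if $\rho<R_*$ then $|b_\rho|\le2\rho^{-\sigma}\le\eta\rho/r$, and if $\rho=R_*$ then $|b_\rho|\le2\mathsf d(R_*)\le4\rho/L\le\eta\rho/r$. Lemma \ref{lem:step} gives the first assertion.

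For the second, apply Lemma \ref{lem:flow} along $r,\rho(r),\rho(\rho(r)),\dots$ down to the initial scales. These are distinct dyadic numbers, so the errors sum to at most $CR_0^{-\sigma/4}\le\eta/4$. This completes the induction.

Stopping the same descent at an arbitrarily large fixed scale shows that $\bar a_{R_*}\to\mathrm{Id}/d$ as $n\to\infty$. Lemma \ref{lem:flow} also gives $\mathsf d(R_*)\to0$, so $L/R_*\to\infty$. Put $s_n=R_*^{3/4}/L$. Since $(\mathrm I_{\eta L/4})$ holds, part (ii) follows from \eqref{eq:GN} and Lemma \ref{lem:det}.

\emph{The limit.} Write $\mathsf d=\mathsf d(R_*)$. Along a subsequence $d\,\bar b_{R_*}/\mathsf d\to v$ and $d\,\bar k_{R_*}/\mathsf d^2\to k$, where $|v|/d+\sqrt{k/d}=1$. Let $\Omega_n$ be the event of Lemma \ref{lem:conc} at scale $R_*$. Its error $R_*^{-\delta}$ is $o(\mathsf d^2)$, and $R_*^2/L\to\infty$.

Give each step of the $R_*$-skeleton the duration $\mathsf d^2/d$. Call the part of a step before the walk has moved by $R_*^{3/4}$ its \emph{initial part}. Let $N_j$ be the number of steps, among the first $j$, which have a mark outside their initial part. On $\Omega_n$ the generator of $(Y_j/L,N_j)$ converges locally uniformly to
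\[
\phi\mapsto\tfrac12\Delta_y\phi+\ip v{\nabla_y\phi}+k\big(\phi(y,N+1)-\phi(y,N)\big);
\]
the cross term vanishes because the spatial jumps are $O(\mathsf d)$. So the pair converges to $\mathcal X$ and an independent Poisson process of rate $k$.

It remains to exclude that the first mark from $T_{R_*^{3/4}}$ on falls in an initial part. If it falls in that of the step starting at $Y_{j+1}$, then, seen from $Y_j$, the event defining $k^+_{R_*}$ occurs and the event defining $k_{R_*}$ does not. By \eqref{eq:pigeon} this has conditional probability $O(R_*^{-\delta})=o(\mathsf d^2)$. A bounded time interval contains $O(\mathsf d^{-2})$ steps, so (i) follows.\qed

\section{Hitting probabilities: proof of Proposition \ref{prop:hit}}\label{sec:hit}

We return to the lattice $L_n^{-1}\Gamma$. Since $\Theta$ lies in the convex hull of finitely many points of $\inte\cE$, it suffices to treat a single $\theta$. If $k=0$ we erase all marks throughout this section, which only increases $h$. Translate coordinates so that $y=0$.

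\subsection{Regular cubes}
For $i\in\Z^d$ let $Q_i=M(i+[-\frac12,\frac12)^d)$, and let $Q_i^*$ be the union of the $Q_j$ with $|j-i|_\infty\le1$. Call $i$ \emph{regular} if the following hold for every site $x\in Q_i$.
\begin{enumerate}
\item[(R1)] $E_x[\e^{\ip\theta{X_{T_M}-x}};\text{ no mark before }T_M]\le5^{-d}/4$.
\item[(R2)] If $k>0$: $P_x(\text{a mark before }T_M)\ge1/2$.
\item[(R3)] If $k=0$: from $x$, each cube of $Q_i^*$ is reached before leaving $Q_i^*$ with probability at least $c_M$. Moreover every $u\ge0$ harmonic in $Q_i^*$ varies by a factor at most $1/c_M$ on the $M/2$-neighborhood of $Q_i$.
\end{enumerate}
Regularity depends only on the weights in $Q_i^*$. Since $\theta\in\inte\cE$, the process $\e^{\ip\theta{\mathcal X_t}+ct}\mathbf 1_{\{t<\zeta\}}$ is a martingale for some $c>0$. Changing measure by it shows that the Brownian analogue of the expectation in (R1) tends to $0$ as $M\to\infty$. By Proposition \ref{prop:scale} we can therefore fix $M\ge2d$ and then $c_M>0$ so that
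\[
\pi_n:=\sup_i\P(i\text{ is irregular})\to0 .
\]

Let $U$ be a large box made of cubes $Q_i$. Let $f(x)$ be the probability of reaching $Q_0$ without a mark and without leaving $U$. Put
\[
g_i=\max_{x\in Q_i}f(x)\e^{-\ip\theta x},\qquad\mathsf G=\sup_i\E g_i^q<\infty .
\]
It suffices to bound $\mathsf G$ independently of $U$ and of large $n$. If $i$ is regular and $|i|_\infty\ge2$, then (R1) gives $g_i\le\frac145^{-d}\max_{|j-i|_\infty\le2}g_j$. Hence, for all $i$,
\begin{equation}\label{eq:regular}
\E[g_i^q;\ i\text{ regular}]\le\mathsf G/4+C .
\end{equation}

\subsection{Resampling an irregular cluster}
Link two irregular indices if their $\ell^\infty$-distance is at most three. There are at most $C^m$ possible clusters $\mathcal C\ni i$ of size $m$. Each consists of irregular indices with probability at most $\pi_n^{m/3^d}$. In particular clusters are finite for large $n$.

Fix such a $\mathcal C$. If $|i|_\infty\le3m+1$, then $g_i\le C^m$. Assume now that $|i|_\infty>3m+1$. Let $\mathcal C^r$ be the set of indices within distance $r$ of $\mathcal C$. Let $\mathcal S$ be the set of indices in $\mathcal C^3\setminus\mathcal C^2$ which are joined to infinity by a nearest-neighbor path avoiding $\mathcal C^2$.

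A theorem of Kesten \cite{Ke86} (see also \cite{T13}) states that the part of the outer $\ell^\infty$-boundary of a finite $\ell^\infty$-connected set which is accessible from infinity in this way is nearest-neighbor connected. So $\mathcal S$ is connected, and $|\mathcal S|\le7^dm$. Put $D=\bigcup_{j\in\mathcal C^1}Q_j$ and $\Sigma=\bigcup_{j\in\mathcal S}Q_j$. The sets $Q_j^*$, $j\in\mathcal S$, avoid $D\cup Q_0$, and every path from $D$ to $Q_0$ meets $\Sigma$. If $\mathcal C$ is the cluster of $i$, all indices in $\mathcal S$ are regular.

Let $f'$ be the function $f$ after the weights in $D$ have been resampled. We claim that, if all indices in $\mathcal S$ are regular, then
\begin{equation}\label{eq:resample}
\max_Df\le\max_\Sigma f\le C^m\max_\Sigma f' .
\end{equation}
The first inequality is the strong Markov property. For the second, stop the walk when it is marked, is outside $U$, or hits $Q_0\cup D$. Let $a(x)$ be the probability that it stops by hitting $Q_0$. Let $b(x)$ be the probability that it stops by being marked or being outside $U$. Neither depends on the weights in $D$. From $f\le a+(1-a-b)\max_\Sigma f$ we get
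\[
\max_\Sigma f\le\max_\Sigma\frac a{a+b}.
\]

If $k>0$, then $b\ge1/2$ on $\Sigma$ by (R2). If $k=0$ and some $Q_j^*$ with $j\in\mathcal S$ is not contained in $U$, then $b\ge c_M^{|\mathcal S|}$ on $\Sigma$, by following $\mathcal S$ and using (R3). In both cases \eqref{eq:resample} follows from $f'\ge a$.

In the remaining case there are no marks, and from $D$ the walk almost surely reaches $\Sigma$ before leaving $U$. Hence $f'\ge a+(1-a-b)\min_\Sigma f'$, so $\min_\Sigma f'\ge\min_\Sigma a/(a+b)$. Now $a$ and $b$ are harmonic in every $Q_j^*$, $j\in\mathcal S$. By (R3) each varies by a factor at most $C^m$ on $\Sigma$. This proves \eqref{eq:resample}.

The event that all indices in $\mathcal C$ are irregular depends only on the original weights in $D$. It is therefore independent of $f'$, which has the same law as $f$. Consequently, for large $n$,
\[
\E[g_i^q;\ i\text{ irregular}]\le\sum_{m\ge1}C^m\pi_n^{m/3^d}(1+\mathsf G)\le(1+\mathsf G)/4 .
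\]
Together with \eqref{eq:regular} this gives $\mathsf G\le C$.\qed

\section{Second moments: case (D) and proof of Proposition \ref{prop:cross}}\label{sec:L2}

\subsection{A renewal estimate}
In both applications the lattice is a stack of parallel hyperplanes. Each is identified, by a coordinate projection, with a rectangular lattice $\Gamma'\subset\R^{d-1}$ of spacings at most one. We consider random real kernels on $\Gamma'$. Call $T$ \emph{$j$-local} if $T(x,\cdot)$ vanishes beyond distance $j$ from $x$ and depends only on sites whose projection is within distance $j$ of $x$. Let $\Box,\Box'$ range over a partition of $\R^{d-1}$ into unit cubes. For fixed $\nu>0$ define
\[
[T]_q=\sup_\Box\sum_{\Box'}\Big\|\max_{x\in\Box}\sum_{y\in\Box'}|T(x,y)|\Big\|_q,\qquad
\cN_q(T)=\inf\sum_{j\ge1}\e^{\nu j}[T^j]_q ,
\]
where the infimum is over decompositions $T=\sum_jT^j$ into $j$-local kernels.

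Suppose that $T_1,\dots,T_m$ can be divided into $l$ groups so that the kernels within a group depend on disjoint sets of sites. Then
\begin{equation}\label{eq:prod}
\cN_q(T_1\cdots T_m)\le\prod_i\cN_{lq}(T_i).
\end{equation}
Indeed, by conditioning we may assume that the pieces of $T_i$ depend only on the same sites as $T_i$. Locality ranges add under multiplication. Now expand the product over intermediate cubes, and use Minkowski's inequality, H\"older's inequality between groups, and independence within them.

Let $F_{a,b}$, for integers $a<b$, be kernels with $\cN_2(F_{a,b})<\infty$. Assume that their joint law is invariant under shifts of the indices and translations of $\Gamma'$. Assume also that the sites are divided into layers, and that $F_{a,b}$ depends only on the layers $a,\dots,b-1$. Let $Z_{a,a}$ be the identity, and put
\[
Z_{a,b}=\sum_{a=c_0<\dots<c_l=b}F_{c_0,c_1}\cdots F_{c_{l-1},c_l},\qquad W_N=\sum_yZ_{0,N}(0,y).
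\]
Let $f_m$ and $z_N$ be the Fourier transforms of $\E F_{0,m}(0,\cdot)$ and $\E Z_{0,N}(0,\cdot)$. They are functions on the dual torus $\mathbb T$ of $\Gamma'$, which we view as a centered box with Lebesgue measure. By independence,
\begin{equation}\label{eq:renew}
z_0=1,\qquad z_N=\sum_{m=1}^Nf_mz_{N-m}.
\end{equation}

\begin{lemma}\label{lem:L2}
Suppose that $\sup_N|z_N(0)|<\infty$, that $\cN_2(F_{0,m}-\E F_{0,m})\le\tau^m$ for all $m$, and that for some $O\subset\mathbb T$
\[
\sum_{N\ge0}\Big(\int_O|z_N|^2\,d\xi+\sup_{\mathbb T\setminus O}|z_N|^2\Big)\le M .
\]
If $\tau\le\tau_0(d,\nu,M)$, then $\sup_N\|W_N\|_2<\infty$.
\end{lemma}

\begin{proof}
Write $\widetilde F=F-\E F$. Splitting each product at its first centered factor gives
\[
W_N=z_N(0)+\sum_{m\ge1}\sum_{a=0}^{N-m}Y_{a,m},\qquad Y_{a,m}=(\E Z_{0,a})\,\widetilde F_{a,a+m}Z_{a+m,N}\mathbf 1(0).
\]
Let $S=\max_{j<N}\|W_j\|_2$. Pieces of ranges $j,j'$ based at $x,x'$ are independent if $j+j'<|x-x'|$. Moreover $Z_{a+m,N}$ is independent of $\widetilde F_{a,a+m}$. So the centered stationary field $\widetilde F_{a,a+m}Z_{a+m,N}\mathbf 1(x)$ has covariance at most $C\tau^{2m}S^2\e^{-\nu|x-x'|}$ in absolute value. Both the total mass and the Lebesgue density of its spectral measure are therefore at most $C\tau^{2m}S^2$.

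Since $\E Y_{a,m}^2$ is the integral of $|z_a|^2$ against this measure, $\sum_a\E Y_{a,m}^2\le CM\tau^{2m}S^2$. If $a'\ge a+m$, then $Y_{a,m}$ and $Y_{a',m}$ are orthogonal, as one sees by integrating over the layers $a,\dots,a+m-1$. Hence, for small $\tau$,
\[
\|W_N\|_2\le|z_N(0)|+CS\sqrt M\sum_m\sqrt m\,\tau^m\le|z_N(0)|+S/2,
\]
and induction on $N$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:aux} in case (D)}\label{sec:D}
Here we work on $\Z^d$, with $\nu=1$. We may assume that $p$ is positive at $e_1,e_2,e_3,e_d$. The \emph{level} of a site is the sum of its coordinates, and we project onto the first $d-1$ coordinates.

Let $Z_{a,b}$ be the kernel of weights of the paths from level $a$ which stay in the levels $[a,b)$ until they end at level $b$. Let $F_{a,b}$ keep only the paths which step from level $c$ to level $c-1$ for every $c\in(a,b)$. Cutting at the first visits to the other levels shows that $Z$ and $F$ are related as above.

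The total weight of the backward steps from a site is at most some $\epsilon_n\to0$. So the paths of height $m$ with $j$ backward steps have total weight at most $4^{m+2j}\epsilon_n^j$, even after each weight is replaced by its essential supremum. Such paths have length $m+2j$. Summing over $j\ge m-1$ gives $\cN_2(F_{0,m})\le\tau_n^m$ for $m\ge2$, with $\tau_n\to0$. The kernel $F_{0,1}$ consists of a single forward step, so $\cN_2(F_{0,1}-\E F_{0,1})\to0$ and $f_1(0)\to1$.

Hence there is $\mu=\mu_n\to1$ with $\sum_mf_m(0)\mu^{-m}=1$. By the renewal theorem, $\mu^{-N}z_N(0)$ is at most one and has a positive limit. Since the kernels are nonnegative, $|z_N|\le z_N(0)$ and $|f_m|\le f_m(0)$. By \eqref{eq:renew},
\[
\sum_N|\mu^{-N}z_N(\xi)|^2\le\frac1{1-\sum_m\mu^{-m}|f_m(\xi)|}\le\frac\mu{f_1(0)-|f_1(\xi)|}\le\frac C{\xi_1^2+\xi_2^2+\xi_3^2}.
\]
The right side is integrable on $\mathbb T$. Apply Lemma \ref{lem:L2} to the kernels $\mu^{a-b}F_{a,b}$, with $O=\mathbb T$. For large $n$ it shows that $\mu^{-N}W_N$ is bounded in $L^2$, so it cannot tend to zero almost surely. If $\Lq(0)<0$, then (F2) forces $\mu<1$, and thus $\sum_N\E W_N<\infty$.

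The paths from a given site which end at or below their starting level have total weight at most $\sum_j(4\sqrt{\epsilon_n})^j\le2$. Cut any other path from $0$ at its last visit to level $0$ and at its next visit to its final level. This gives $\sum_y\E G^0(0,y)\le2+4\sum_N\E W_N<\infty$. By (F1), $\La(0)\le0$.\qed

\subsection{Crossing a slab}
We now take up the setting of Proposition \ref{prop:cross}, on the lattice $L_n^{-1}\Gamma$. We may assume $e=e_1$. Put $c_0=\ip{\theta+v}{e_1}$. For $c\in\{c_0/100,c_0\}$ the point $\theta-ce_1$ lies in $\inte\cE$. Fix $\nu>0$ so that the closed balls of radius $4\nu$ about these two points lie in $\inte\cE$. Proposition \ref{prop:hit} gives, for both values of $c$, any fixed $q$, and large $n$,
\begin{equation}\label{eq:tilth}
\e^{\ip{\theta_n}{y-x}}\|h(x,y)\|_q\le C\e^{c(y_1-x_1)-3\nu|y-x|}.
\end{equation}

Let $J$ be large, rounded to a multiple of the lattice spacing in direction $e_1$. We first choose $J$ and then take $n$ large; constants $c,C$ do not depend on $J$. Put
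\[
\HH_l=\{x:x_1=lJ\},\qquad\Xi=\e^{c_0J/100}.
\]
The \emph{kernel} of a family of paths is the sum of their $\theta_n$-weights, as a function of the projected endpoints.

Consider any family of paths from $\HH_l$, stopped on first reaching $\HH_{l+m}$. Let $T^j$ be the kernel of those whose maximal distance from their starting point lies in $(j-1,j]$. It is $j$-local, and
\begin{equation}\label{eq:updown}
\sum_j\e^{2\nu j}[T^j]_q\le\begin{cases}C\,\Xi^{m},&m>0,\\ C\,\Xi^{-100|m|},&m<0.\end{cases}
\end{equation}
To see this, stop the path when its distance from the start first exceeds $j-1$. The entry of $T^j$ between cubes centered at $x$ and $y$ is then at most $C\e^{\ip{\theta_n}{y-x}}\sum_zh(x,z)h(z,y)$, where $z\in\Z^d$ and $|z-x|=j+O(1)$. Now use the Cauchy--Schwarz inequality and \eqref{eq:tilth}. The bound remains true if marks before $T_{s_n}$ are ignored.

We need three kernels.
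\begin{itemize}
\item $K_l$ is the kernel of the paths from $\HH_l$, stopped at $\HH_{l+1}$, which avoid $\HH_{l-1}$.
\item $\widehat K_l$ is the same kernel with marks before $T_{s_n}$ ignored.
\item $\bar K(x,y)$ is the probability that Brownian motion with drift $\theta+v$, started at $(0,x)$, first hits $\{x_1=J\}$ in the lattice cell of $y$.
\end{itemize}
Since $\theta\in\partial\cE$, weighting $\mathcal X$ by $\e^{\ip\theta{\mathcal X_t-\mathcal X_0}}\mathbf 1_{\{t<\zeta\}}$ gives Brownian motion with drift $\theta+v$. Optional stopping shows that the killed process $\mathcal X$ satisfies the bound of Proposition \ref{prop:hit}. So \eqref{eq:updown} holds for $\bar K$ too, with $m=1$. Any possible value of $X_{T_{s_n}}$ is attained without a mark with probability at least $1/C_n$, so
\begin{equation}\label{eq:hat}
K_l\le\widehat K_l\le C_nK_l .
\end{equation}

Let $U_{a,b}$ be the kernel of the paths from $\HH_{3a}$, stopped at $\HH_{3b}$, which avoid $\HH_{3a-1}$. We approximate $U_{a,a+1}$ by the product of
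\[
\mathsf A_a=K_{3a}\bar K\qquad\text{and}\qquad\mathsf B_a=\widehat K_{3a+2}.
\]
The first depends only on sites below $\HH_{3a+1}$, and the second only on sites above it.

\begin{lemma}\label{lem:approx}
For fixed $q$ and $J$, and all large $n$, both $\cN_q(U_{0,1}-\mathsf A_0\mathsf B_0)$ and $\cN_q(\mathsf B_0\mathsf A_1-\bar K^3)$ are at most $C\,\Xi^{-96}$.
\end{lemma}

\begin{proof}
Allowing the paths in $K_l$ or $\widehat K_l$ to touch $\HH_{l-1}$ adds paths which go down one slab and then up two. By \eqref{eq:prod} and \eqref{eq:updown}, this changes the kernel by at most $C\Xi^{-98}$. The family defining $U_{0,1}$ lies between those defining $K_0K_1K_2$ with and without these restrictions. So we drop the restrictions, at a total cost $C\Xi^{-96}$. It remains to show that $\cN_q(T_n)\to0$, where $T_n$ is either of
\[
K_0K_1K_2-K_0\bar K\widehat K_2,\qquad\widehat K_2K_3\bar K-\bar K^3 .
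\]

Merging all pieces of range at most $j_0$ into one and using \eqref{eq:updown} gives $\cN_q(T_n)\le\e^{\nu j_0}[T_n]_q+C\Xi^3\e^{-\nu j_0}$. So it suffices to show $[T_n]_q\to0$. By translation invariance we may take the starting points in a fixed bounded set. By \eqref{eq:updown}, up to an error which vanishes as $M\to\infty$, we may confine the paths in the $i$th factor, discrete or Brownian, to $B(0,iM)$. All tilts are then bounded. Thus it suffices to show that $T_ng_n(x_n)\to0$ for $|g_n|\le1$, bounded $x_n$, and environments as in Proposition \ref{prop:scale}. This follows from three observations.

(a) \emph{A factor $K_l$ which is not the first may be replaced by $\widehat K_l$.} Do this from right to left. The difference comes from paths whose first mark from $T_{s_n}$ on occurs after they reach $\HH_l$ and before they move a further distance $s_n$. This has vanishing probability by Proposition \ref{prop:scale}(i), because $\zeta$ almost surely differs from the hitting time of $\HH_l$.

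(b) \emph{The functions $\bar Kg_n$ and $\widehat K_lg_n$ are asymptotically equicontinuous where they are used.} For $\bar K$ this is interior regularity for Brownian motion with drift. For $\widehat K_l$, let $T$ be the exit time from a small ball $B(x,r)$. For $x'$ near $x$,
\[
\e^{\ip{\theta_n}{x'}}\widehat K_lg_n(x')=E_{x'}\big[\Phi_n(X_T);\text{ no mark in }[T_{s_n},T)\big],
\]
where $\Phi_n$ is uniformly bounded and does not depend on $x'$. The probability of such a mark is $O(r^2)+o(1)$ by Proposition \ref{prop:scale}(i). Without the restriction on marks the right side is harmonic in $x'$, and \eqref{eq:reg} applies.

(c) \emph{If $g_n$ is bounded and asymptotically equicontinuous, then $\widehat K_lg_n-\bar Kg_n\to0$ locally uniformly.} This is Proposition \ref{prop:scale}(i) together with the change of measure noted above.

By (a), the two discrete products become $K_0\widehat K_1\widehat K_2$ and $\widehat K_2\widehat K_3\bar K$. By (b) and (c), these become $K_0\bar K\widehat K_2$ and $\bar K^3$.
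\end{proof}

For a path counted by $U_{a,b}$, call $c\in(a,b)$ a \emph{cut} if the path avoids $\HH_{3c-1}$ after first reaching $\HH_{3c}$. Let $V_{a,b}$ be the kernel of the paths with no cut. Then $V_{a,a+1}=U_{a,a+1}$, and $U_{a,b}$ is the sum of the products $V_{a,c_1}\cdots V_{c_l,b}$ over all $a<c_1<\dots<c_l<b$, $l\ge0$.

\begin{lemma}\label{lem:back}
For fixed $q$ and $J$, and all large $n$, we have $\cN_q(V_{0,m})\le C^m\Xi^{-46m}$ for every $m\ge2$.
\end{lemma}

\begin{proof}
Given a path with no cut, put $M_{-1}=-1$ and $M_0=0$. While $M_i\le m-2$, let $M_{i+1}$ be the largest $c$ such that $\HH_{3c}$ is reached before the last visit to $\HH_{3M_i+2}$. Since $M_i+1$ is not a cut, $M_i<M_{i+1}\le m-1$. The sequence ends with some $M_l=m-1$, and we put $M_{l+1}=m$. There are at most $2^m$ such sequences.

Let $S_i$ be the time of the first visit to $\HH_{3M_i}$. For $1\le i\le l$, the last visit to $\HH_{3M_{i-1}+2}$ lies between $S_i$ and $S_{i+1}$, by the maximality of $M_i$. So the portion of the path between $S_i$ and $S_{i+1}$ consists of a descent stopped at $\HH_{3M_{i-1}+2}$, followed by an ascent stopped at $\HH_{3M_{i+1}}$. It uses only weights strictly between $\HH_{3M_{i-2}+2}$ and $\HH_{3M_{i+1}}$. The portion before $S_1$ is a single ascent. Portions whose indices differ by at least three therefore use disjoint slabs.

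The descents cross $m'\ge m-1\ge m/2$ slabs in total, and the ascents cross $3m+m'$. Assign to each path the sum of the ranges of its pieces. The proof of \eqref{eq:prod}, with six groups, and \eqref{eq:updown} bound the contribution of one sequence by $C^m\Xi^{3m-99m'}\le C^m\Xi^{-46m}$.
\end{proof}

\subsection{The renewal expansion}
Put $\mathsf D_{a,a+1}=V_{a,a+1}-\mathsf A_a\mathsf B_a$, and $\mathsf D_{a,b}=V_{a,b}$ for $b\ge a+2$. For $a<b$ define
\[
F_{a,b}=\mathsf B_a\Big(\sum_{a+1=c_0<\dots<c_l=b}\mathsf D_{c_0,c_1}\cdots\mathsf D_{c_{l-1},c_l}\Big)\mathsf A_b ,
\]
where the bracket is the identity if $b=a+1$. The kernel $F_{a,b}$ depends only on sites strictly between $\HH_{3a+1}$ and $\HH_{3b+1}$, so we are in the setting of Lemma \ref{lem:L2}. Expanding $U_{1,N}$ and cutting inside every factor $\mathsf A_c\mathsf B_c$ gives the exact identity
\begin{equation}\label{eq:ZU}
Z_{0,N}=\mathsf B_0U_{1,N}\mathsf A_N .
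\end{equation}

By Lemmas \ref{lem:approx} and \ref{lem:back}, $\cN_8(\mathsf D_{0,m})\le\Xi^{-40m}$ for all $m$, if $J$ and then $n$ are large. Nonadjacent factors $\mathsf D$ depend on disjoint slabs. So \eqref{eq:prod} with four groups, and Lemma \ref{lem:approx} for $m=1$, give
\begin{equation}\label{eq:small}
\cN_2\big(F_{0,m}-\mathbf 1_{\{m=1\}}\bar K^3\big)\le\tau^m\quad(m\ge1),\qquad\tau=\Xi^{-10}.
\end{equation}
Note that $\tau$ is exponentially small in $J$.

\begin{lemma}\label{lem:spec}
If $J$ and then $n$ are large, there is $\mu\in[1/2,2]$ such that $\mu^{-N}W_N$ is bounded in $L^2$ and its mean has a positive limit.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $\bar K^3(0,\cdot)$. Its derivatives of order $i\le2$ are $O(J^i)$. Moreover
\[
|\chi(\xi)|\le1-c(1\wedge|\xi|^2)\qquad(\xi\in\mathbb T).
\]
Indeed, the hitting time defining $\bar K$ exceeds one with probability at least $1/2$. On that event the transverse displacement is a standard Gaussian plus an independent vector. Any discretized translate of that Gaussian dominates a fixed multiple of the uniform law on the sites of a unit cube.

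By \eqref{eq:small}, the functions $g_m=f_m-\mathbf 1_{\{m=1\}}\chi$ and their derivatives up to order two are $O(\tau^m)$. By \eqref{eq:renew}, $\sum_Nz_Nu^N=(1-\sum_mf_mu^m)^{-1}$.

First let $|\xi|\le J^{-2}$, so that $\chi=1+O(1/J)$. On $|u|=2$ we have $|1-\sum_mf_mu^m|\ge1/2$. By Rouch\'e's theorem this function has exactly one zero $u(\xi)$ in $|u|<2$, and $u(\xi)\chi(\xi)=1+O(\tau)$. The residue theorem gives
\[
z_N(\xi)=r(\xi)u(\xi)^{-N}+O(2^{-N}),\qquad r(\xi)=1+O(\tau).
\]
Write $u=\e^\psi/\chi$ with $\psi=O(\tau)$, so that $1=\e^\psi+\sum_mg_m\chi^{-m}\e^{m\psi}$. Implicit differentiation shows that the second derivatives of $\psi$ are $O(J^2\tau)$. The kernels are real, so $\psi(0)$ is real and $\operatorname{Re}\psi$ is even. With $\mu=1/u(0)=1+O(\tau)$ we get
\[
|u(\xi)|^{-1}\le\mu\,|\chi(\xi)|\,\e^{CJ^2\tau|\xi|^2}\le\mu\,\e^{-c|\xi|^2},\qquad\mu^{-N}z_N(0)\to r(0)>0 .
\]

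Now let $|\xi|>J^{-2}$. Since $\tau\ll J^{-4}$, we have $\sum_m|f_m(\xi)|y^m\le1$ for $y=\mu^{-1}\e^{c(1\wedge|\xi|^2)}$ with $c$ small. Then \eqref{eq:renew} gives $|z_N(\xi)|\le y^{-N}$ by induction.

In both cases $|\mu^{-N}z_N(\xi)|\le C\e^{-cN(1\wedge|\xi|^2)}$. Let $O$ be the unit ball. For the kernels $\mu^{a-b}F_{a,b}$, the series in Lemma \ref{lem:L2} is at most $C\sum_N(1+N)^{-(d-1)/2}$. This is finite because $d\ge4$, and it does not depend on $J$. By \eqref{eq:small}, that lemma applies with $4\tau$ in place of $\tau$ once $J$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}
Take $J$ as in Lemma \ref{lem:spec} and with $\e^{3tJ}>2$, and fix a large $n$. By \eqref{eq:ZU}, \eqref{eq:hat} and $\bar K\mathbf 1=\mathbf 1$, the variable $W_N$ is at most $C_n$ times the total $\theta_n$-weight of a family of paths from one site of $\HH_2$ to $\HH_{3N+1}$. Suppose that $\Lq(\theta_n+t'e_1)<0$ for some $t'$. Then (F2) gives $\e^{3t'JN}W_N\to0$ almost surely. By Lemma \ref{lem:spec}, $\mu^{-N}W_N$ does not tend to zero almost surely. Hence $\e^{3t'J}\mu<1$. This is false for $t'=t$, which proves (i).

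For (ii), take $t'=0$ to get $\mu<1$. Keeping only the straight paths in $\mathsf B_0$ and $K_{3N}$ shows that $U_{1,N}\mathbf 1(0)\le C_nW_N$. With Lemma \ref{lem:spec} and \eqref{eq:updown} this gives
\[
\|U_{0,N}(x,x')\|_2\le C_n\min\big\{\mu^N,\ \Xi^{3N}\e^{-\nu|x-x'|}\big\},\qquad\text{so}\qquad\sum_N\sum_{x'}\|U_{0,N}(0,x')\|_2<\infty .
\]
By \eqref{eq:Gh} and \eqref{eq:tilth}, also $\sum_{y:\,y_1<3J}\|G^{\theta_n}(0,y)\|_4<\infty$.

Let $3NJ\le y_1<3(N+1)J$ with $N\ge1$. Cut a path from $0$ to $y$ at its last visit to $\HH_0$ and at its next visit to $\HH_{3N}$. This gives
\[
G^{\theta_n}(0,y)\le\sum_{x\in\HH_0}\ \sum_{x'\in\HH_{3N}}G^{\theta_n}(0,x)\,U_{0,N}(x,x')\,G^{\theta_n}(x',y).
\]
H\"older's inequality with exponents $4,2,4$ and translation invariance now yield $\sum_y\E G^{\theta_n}(0,y)<\infty$. By (F1), $\La(\theta_n)\le0$. This completes the proof of Proposition \ref{prop:cross}, and with it the proofs of Theorems \ref{th:aux} and \ref{th:main}.\qed

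\end{document}
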